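\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,dsfont,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\don}{\mathds{1}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}

\begin{document}
\title{A Necessary and Sufficient Condition for\\ Shift-Invariance of the Colored TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
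We determine exactly which order-preserving shifts leave the joint law of a family of colored TASEP passage times unchanged. Any two passage times that move relative to each other must have ordered rectangles before and after the shift, or use disjoint sets of clocks before and after it. In particular, the joint law is preserved as soon as all two-point laws are. This strengthens the multi-time shift-invariance theorem of Zhang, and answers his question on unordered rectangles affirmatively. We also show that once the observation times are prescribed, each pair needs only one of the two nesting conditions in his ordering. The proof takes no input from the six-vertex model. It represents signed measures on configurations by Laurent polynomials, modulo relations coming from the $0$-Hecke algebra.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the Totally Asymmetric Simple Exclusion Process (TASEP), each site of $\Z$ holds a particle or a hole. Every $e\in\Z$ has an independent Poisson clock of rate one, and a ring of clock $e$ moves a particle from $e$ to $e+1$ provided that $e+1$ holds a hole. In the colored TASEP $\zeta=(\zeta_t)_{t\ge0}$, site $x$ holds a color $\zeta_t(x)$, with $\zeta_0(x)=x$, and a ring of clock $e$ puts the colors at $e$ and $e+1$ in decreasing order. For each $A\in\Z$, the set $\mu^A_t=\{x:\zeta_t(x)\le A\}$ is then a TASEP with step initial condition. Thus $\zeta$ couples all these TASEPs through one family of clocks.

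This coupling has symmetries that are not visible from its definition. One is the symmetry between colors and positions \cite{AHR,AAV,BB}. Another is shift-invariance, which was found for the colored stochastic six-vertex model by Borodin, Gorin and Wheeler \cite{BGW}, and extended by Galashin \cite{Gal}. For $\zeta$, these results give identities at one fixed time \cite{BGR}. Zhang \cite{Zh} upgraded them to identities for passage times, which involve many times at once. He used these to prove the conjecture of \cite{BCGR} on the finishing times of the oriented swap process.

Zhang's theorem assumes an ordering even between passage times that are shifted together, and he asked whether this is needed. We show that it is not. We then go further, and find the exact condition for an order-preserving shift to preserve the joint law.

\subsection{Passage times and their clocks}

We write $\N=\{1,2,\ldots\}$ and $\iv ab=[a,b]\cap\Z$. For $A\in\Z$ and $B,C\in\N$, the \emph{passage time}
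\begin{equation}\label{eq:defT}
T^A_{B,C}=\inf\big\{t\ge0:\ |\{x\ge A+B+1-C:\zeta_t(x)\le A\}|\ge C\big\}
\end{equation}
is the time of the $B$-th jump of the $C$-th particle from the right in $\mu^A$. It is also the time of the $C$-th jump of the $B$-th hole from the left. With the convention $T^A_{0,C}=T^A_{B,0}=0$,
\begin{equation}\label{eq:rec}
T^A_{B,C}\text{ is the first ring of clock }A+B-C\text{ after }T^A_{B-1,C}\vee T^A_{B,C-1}.
\end{equation}
For fixed $A$, the array $\{T^A_{B,C}\}_{B,C\in\N}$ therefore has the law of last-passage percolation (LPP) with i.i.d.\ $\mathrm{Exp}(1)$ weights, as in \cite{Ro}. Our subject is the dependence between different values of $A$. It is governed by two relations.

\medskip\noindent\textbf{Ordered pairs.}
Following \cite{Zh}, we attach to $T^A_{B,C}$ the rectangle $\cR^A_{B,C}=\iv{1+A}{B+A}\times\iv{1-A}{C-A}$, and write $\cR^A_{B,C}\le\cR^{A'}_{B',C'}$ if
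\begin{equation}\label{eq:order}
A\le A',\qquad A+B\ge A'+B',\qquad A-C\ge A'-C'.
\end{equation}
Two rectangles are \emph{ordered} if they are comparable in this partial order.

\medskip\noindent\textbf{Separated pairs.}
By \eqref{eq:rec}, $T^A_{B,C}$ is a function of the clocks in
\[
E(\cR^A_{B,C})=\iv{A-C+1}{A+B-1}.
\]
Two rectangles $\cR,\cR'$ are \emph{separated} if $E(\cR)\cap E(\cR')=\emptyset$. Ordered rectangles are never separated, since under \eqref{eq:order} both intervals contain $A$.

\subsection{Identities for passage times}

Our main result is the following criterion.

\begin{theorem}\label{thm:main}
Let $g\in\N$, let $B_i,C_i\in\N$ for $1\le i\le g$, and take integers $A_1\le\cdots\le A_g$ and $A_1'\le\cdots\le A_g'$. Put $\cR_i=\cR^{A_i}_{B_i,C_i}$ and $\cR_i'=\cR^{A_i'}_{B_i,C_i}$. The following are equivalent.
\begin{enumerate}[(i)]
\item The vectors $\{T^{A_i}_{B_i,C_i}\}_{i=1}^g$ and $\{T^{A_i'}_{B_i,C_i}\}_{i=1}^g$ have the same law.
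\item For all $i<j$, the pairs $(T^{A_i}_{B_i,C_i},T^{A_j}_{B_j,C_j})$ and $(T^{A'_i}_{B_i,C_i},T^{A'_j}_{B_j,C_j})$ have the same law.
\item Whenever $A_i'-A_i\ne A_j'-A_j$, the pairs $(\cR_i,\cR_j)$ and $(\cR_i',\cR_j')$ are both ordered or both separated.
\end{enumerate}
\end{theorem}

Up to relabeling, the assumption on the two sequences says that no pair has $A_i<A_j$ and $A_i'>A_j'$. This is automatic if all $A_i'-A_i\in\{0,1\}$. The assumption excludes identities caused by reflection, such as the equality in law of $(T^0_{2,2},T^1_{2,2})$ and $(T^0_{2,2},T^{-1}_{2,2})$.

In \cite[Theorem 1.1]{Zh}, the rectangles form a totally ordered chain of groups, the last several groups are shifted by one, and the conclusion concerns the maximum passage time of each group. In \cite[Theorem 1.3]{Zh}, some unordered rectangles are treated jointly, provided that they share the same $A$. Then \cite[Question 6.3]{Zh} asks whether it is enough that each unshifted rectangle be below each shifted one, in the order \eqref{eq:order}, before and after the shift. Theorem \ref{thm:main} gives a positive answer, and so contains \cite[Theorem 1.1]{Zh}. It also lets ordered and separated pairs be mixed, and shows that nothing else is possible.

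\begin{ex}
The vector
\[
\big(T^0_{6,1},\ T^3_{4,1},\ T^k_{1,4},\ T^{3+k}_{1,6}\big)
\]
has the same law for $k=0,1,2$, and a different law for $k=3$. The first two rectangles are neither ordered nor separated, and the same holds for the last two. For $k=0,1,2$, the second and third rectangles are separated, and the remaining three pairs are ordered. Because of the separated pair, this identity lies outside the setting of \cite[Question 6.3]{Zh}.
\end{ex}

We obtain the sufficiency of (iii) from a finer statement. If the order of the observation times is known, each pair needs only one of the last two inequalities in \eqref{eq:order}.

\begin{theorem}\label{thm:time}
Let $g,k\in\N$ and $0\le t_1\le\cdots\le t_g$, and partition $\iv1g$ into sets $X$ and $Y$. For $1\le q\le g$, take $A_q\in\Z$ and $B_q,C_q\in\N$, and put $A_q^+=A_q+k\don[q\in Y]$. Suppose that each pair $u\in X$, $v\in Y$ satisfies one of the following:
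\begin{itemize}
\item[\rm(C1)] $u<v$, $\ A_u\le A_v$, and $A_u+B_u\ge A_v^++B_v$;
\item[\rm(C2)] $u>v$, $\ A_u\le A_v$, and $A_u-C_u\ge A_v^+-C_v$;
\item[\rm(S)] $A_v^++B_v\le A_u-C_u+1$.
\end{itemize}
Then
\begin{equation}\label{eq:time}
\PP\big[T^{A_q}_{B_q,C_q}\le t_q,\ \forall\,1\le q\le g\big]=\PP\big[T^{A_q^+}_{B_q,C_q}\le t_q,\ \forall\,1\le q\le g\big].
\end{equation}
\end{theorem}

For two passage times satisfying (C1), this is \cite[Example 6.1]{Zh}. An extension to more than two was posed as a problem in \cite[Section 6.1]{Zh}. The next statement shows that the two-point condition is sharp. It also yields the necessity of (iii).

\begin{prop}\label{prop:sharp}
Let $B,C,B',C'\in\N$, and let $0\le d<d'$ be integers. We have
\begin{equation}\label{eq:sharp}
\PP[T^0_{B,C}\le s,\ T^d_{B',C'}\le t]=\PP[T^0_{B,C}\le s,\ T^{d'}_{B',C'}\le t]\quad\text{for all }0\le s\le t
\end{equation}
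if and only if $d'\le B-B'$ or $d\ge B+C'-1$.
\end{prop}

\subsubsection{Relation to other hidden invariances}

The results of \cite{BGW,Gal}, and those of Bufetov and Korotkikh \cite{BK}, concern height functions along a space-like path, which becomes a single time in the TASEP limit. Galashin shows that, in the inhomogeneous model, preserving the law of each observable is enough to preserve the joint law. The equivalence of (i) and (ii) has a similar flavor. Here one-point laws carry no information, as every shift preserves them.

Dauvergne \cite{Dau} proved invariances of LPP and polymers in which pairs of rectangles may cross or be disjoint. There all passage times use a single field of weights, whereas here the weights depend on $A$. The answers differ as well: by Theorem \ref{thm:main}, disjoint rectangles cannot in general be moved freely in the colored TASEP. More recently, He \cite{He} and Lou \cite{Lou} obtained half-space invariances, and Aggarwal, Corwin and Hegde \cite{ACH} proved that the colored height function converges to the Airy sheet. To our knowledge, \cite{Zh} has remained the strongest result on exact multi-time shift-invariance of $\zeta$.

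\section{Proof strategy}\label{sec:stra}

We explain the proof of Theorem \ref{thm:time} on the smallest case, which is \cite[Example 2.1]{Zh}.

\begin{ex}\label{ex:simple}
For $B,C\ge2$, the law of $(T^0_{B,1},T^\sigma_{1,C})$ is the same for $\sigma=0$ and $\sigma=1$.
\end{ex}

Let $x$ be the site of the first particle of $\mu^0$, and let $y+1$ be the site of the first hole of $\mu^\sigma$. Initially $(x,y)=(0,\sigma)$. A ring of clock $x$ increases $x$, and a ring of clock $y$ decreases $y$. We treat both values of $\sigma$ as one Markov chain, and give its states the weights
\[
W(\sigma,x,y)=z^xw^{\sigma-y}\phi(z,w)^{\don[x>y]},
\]
where
\begin{equation}\label{eq:phi}
\phi(z,w)=\frac{z+w-1}{zw}=w^{-1}+z^{-1}(1-w^{-1}).
\end{equation}
Call a finitely supported signed measure \emph{null} if $W$ integrates to zero against it. The difference of the two initial point masses is null. Every null measure has total mass zero, as one sees by setting $z=w=1$.

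The generator multiplies $W$ by $z+w-2$. This is clear if $x\ne y$. If $x=y$, the two jumps are simultaneous, and the factor is $zw\phi-1=z+w-2$ again. Hence the generator preserves null measures.

Restriction to $\{x\ge B\}$ also preserves them. Suppose that the largest $x$ in the support of a null measure is at least $2$. All states with this $x$ have $x>y$, so the top coefficient in $z$ shows that they form a null measure by themselves. We can subtract this part and repeat. The same argument applies to $\{y\le\sigma-C\}$. Since joint distribution functions are built from the generator and these restrictions, the identity follows.

The general proof has four steps.
\begin{enumerate}
\item We define a weight with one variable for each particle or hole, and one factor $\phi$ for each pair that has crossed. Exclusion is encoded by linear relations, and null now means zero modulo these relations.
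\item We show that the generator preserves null measures.
\item We show that the event $\{T^A_{B,C}\le t\}$ can be decided by revealing, one at a time, particles that have crossed all relevant holes. Each such step preserves null measures.
\item Once an event has been observed, we set to $1$ the variables that are no longer needed. This is why only one nesting condition per pair is required.
\end{enumerate}

Several ingredients have precedents. The relations in Step 1 are the two-body boundary conditions of the coordinate Bethe ansatz \cite{Sch,TW}. For one color they are a form of the straightening law for Grothendieck polynomials \cite{Bu}. Their consistency rests on the solution of the Yang--Baxter equation due to Fomin and Kirillov \cite{FK}. Products of scalar factors over crossing pairs appear in the total crossing formulas of \cite{CGHS,GMW}. The observation that a particle and a hole stop interacting once they cross is central to \cite{Zh}, and our use of top coefficients is an algebraic counterpart of the high-speed events there. All algebraic facts that we need are proved below.

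\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects facts on projections and on straightening. Section \ref{sec:setup} sets up the induction for Theorem \ref{thm:time} and carries out Steps 1, 2 and 4. Step 3 is in Section \ref{sec:restrict}. In Section \ref{sec:general} we prove Proposition \ref{prop:sharp} and Theorem \ref{thm:main}, and show that total asymmetry is needed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projections to right-movers and left-movers}

All TASEPs below use the same clocks, and we identify a configuration with its set of particles. We use two elementary facts.
\begin{itemize}
\item[(F1)] The dynamics preserves inclusion. Indeed, a ring replaces two adjacent occupation numbers by their minimum and maximum.
\item[(F2)] The $r$ rightmost particles move as they would if all other particles were deleted. The same holds for the $r$ leftmost holes.
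\end{itemize}
It is convenient to locate each object by the clock that moves it. A particle at site $e$ is a \emph{right-mover at $e$}, and a hole at site $e+1$ is a \emph{left-mover at $e$}. When clock $e$ rings, a mover at $e$ takes one step in its direction, unless the target holds a mover of the same kind. In that case we say it is \emph{blocked}.

By (F2), $T^A_{B,C}$ is the time at which the last of $C$ right-movers started from $\iv{A-C+1}{A}$ reaches $A+B+1-C$. It is also the time at which the last of $B$ left-movers started from $\iv{A}{A+B-1}$ reaches $A+B-1-C$.

\subsection{Straightening of Laurent polynomials}\label{ssec:straight}

Let $n,m\ge0$. Let $V$ be a finite-dimensional real vector space, with operators $M_1,\ldots,M_{n-1}$ satisfying the $0$-Hecke relations
\begin{equation}\label{eq:hecke}
M_i^2=M_i,\qquad M_iM_{i+1}M_i=M_{i+1}M_iM_{i+1},\qquad M_iM_j=M_jM_i\quad(|i-j|>1).
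\end{equation}
Let $M'_1,\ldots,M'_{m-1}$ be a second such family, commuting with the first. Put
\[
\cM=\R[z_1^{\pm1},\ldots,z_n^{\pm1},w_1^{\pm1},\ldots,w_m^{\pm1}]\otimes V.
\]
A \emph{$z$-relation of index $i$} is an element $(z_{i+1}-M_i)f$, where $f\in\cM$ is symmetric in the variables $z_i,z_{i+1}$. (Permutations of variables act trivially on $V$.) A \emph{$w$-relation} is an element $(w_{j+1}-M_j')f$, where $f$ is symmetric in $w_j,w_{j+1}$. For $1\le p\le n+1$, let $\cJ_p$ be the real span of all $w$-relations and all $z$-relations of index at least $p$. Then $\cJ_{p+1}\subset\cJ_p$. Directly from the definition,
\begin{itemize}
\item[(J1)] $\cJ_p$ is stable under multiplication by any scalar Laurent polynomial that is symmetric in $z_p,\ldots,z_n$ and symmetric in $w_1,\ldots,w_m$;
\item[(J2)] $\cJ_p$ is stable under any operator on $V$ that commutes with $M_i$ for $i\ge p$ and with all $M_j'$.
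\end{itemize}
Fix $1\le p\le n$. Call a monomial \emph{dominant} if its exponents weakly decrease along $z_p,\ldots,z_n$, and also along $w_1,\ldots,w_m$.

\begin{lemma}\label{lem:indep}
If $f\in\cJ_p$ contains only dominant monomials, then $f=0$.
\end{lemma}
\begin{proof}
We work with $V$-valued rational functions. Since $M_i$ is idempotent, we have
\begin{equation}\label{eq:K}
K_i(a,b):=-(b-M_i)(a-M_i)^{-1}=-\frac ba\big(1+\theta(a,b)M_i\big),\qquad \theta(a,b)=\frac{1-b^{-1}}{1-a^{-1}}-1.
\end{equation}
Let $s_i$ exchange $z_i$ and $z_{i+1}$, and set
\[
R_i=K_i(z_i,z_{i+1})s_i=-(z_{i+1}-M_i)s_i(z_{i+1}-M_i)^{-1}.
\]
Then $R_i^2=1$, and $R_i$ acts by $-1$ on every $z$-relation of index $i$. Also $R_i$ and $R_j$ commute if $|i-j|>1$. After moving the exchanges to the right, the braid relation for $R_i,R_{i+1}$ becomes
\[
K_i(a,b)K_{i+1}(a,c)K_i(b,c)=K_{i+1}(b,c)K_i(a,c)K_{i+1}(a,b).
\]
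The scalar prefactors from \eqref{eq:K} agree. Put $\alpha=\theta(a,b)$, $\beta=\theta(b,c)$, and $\gamma=\theta(a,c)=\alpha+\beta+\alpha\beta$. By \eqref{eq:hecke}, the remaining factor on each side is
\[
1+\gamma(M_i+M_{i+1})+\alpha\gamma M_iM_{i+1}+\beta\gamma M_{i+1}M_i+\alpha\beta\gamma M_iM_{i+1}M_i.
\]
So the braid relation holds. Define $K_j'$ and $R_j'$ in the same way from $w$ and $M'$. The $R_j'$ commute with the $R_i$. We obtain a representation $\pi\mapsto R_\pi$ of the product of the symmetric groups on $z_p,\ldots,z_n$ and on $w_1,\ldots,w_m$. The sum $\Sigma=\sum_\pi R_\pi$ satisfies $\Sigma R_i=\Sigma R_j'=\Sigma$ for $i\ge p$ and all $j$. Hence it annihilates $\cJ_p$.

For $\pi\ne\mathrm{id}$, take a reduced word and move all exchanges to the right. This writes $R_\pi$ as a permutation of the variables, followed by a nonempty product of factors $K_i(z_a,z_b)$ and $K_j'(w_a,w_b)$. Each factor has $a<b$, because the word is reduced.

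Choose $\kappa_1>\cdots>\kappa_n>0$ and $\kappa_1'>\cdots>\kappa_m'>0$, jointly linearly independent over $\mathbb Q$. Evaluate at $z_i=\tau^{\kappa_i}$, $w_j=\tau^{\kappa_j'}$, and let $\tau\to\infty$. By \eqref{eq:K}, each of the above factors tends to zero. By the rearrangement inequality, permuting the variables of a dominant monomial $\mathfrak m$ does not increase its value. Thus
\[
\Sigma(\mathfrak m\,\mathbf v)=\mathfrak m\,(\mathbf v+o(1)),\qquad \mathbf v\in V.
\]
Distinct monomials evaluate to distinct powers of $\tau$. If $f\ne0$, the largest power cannot cancel, so $\Sigma f\ne0$. This contradicts $f\in\cJ_p$.
\end{proof}

\begin{lemma}\label{lem:top}
Suppose that $f\in\cJ_p$ has degree at most $D$ in each of $z_p,\ldots,z_n$. Then the coefficient of $z_p^D$ in $f$ belongs to $\cJ_{p+1}$.
\end{lemma}
\begin{proof}
Suppose that $f$ has a term $z_i^sz_{i+1}^{r+1}h$ with $i\ge p$ and $r\ge s$, where $h$ is a monomial in the other variables times a vector. Subtract the relation
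\begin{equation}\label{eq:rewrite}
(z_{i+1}-M_i)\big(z_i^sz_{i+1}^r+\don[r>s]\,z_i^rz_{i+1}^s\big)h.
\end{equation}
This replaces the term by terms whose exponents in $(z_i,z_{i+1})$ are $(s,r)$ and, if $r>s$, also $(r,s+1)$ and $(r,s)$. All these exponents lie in $\iv sr$. So the exponents stay in a fixed finite range, the bound $D$ persists, and the exponent vector read from $z_n$ backwards decreases lexicographically. Treating the lexicographically largest such term each time, we stop after finitely many steps. We then do the same in $w$, which does not change the exponents of $z$.

What remains lies in $\cJ_p$ and contains only dominant monomials, so it is zero by Lemma \ref{lem:indep}. Thus $f$ is the sum of the relations that were subtracted. A relation \eqref{eq:rewrite} with $i=p$ has degree at most $r\le D-1$ in $z_p$, and does not contribute to the coefficient of $z_p^D$. For every other relation, this coefficient is again a $w$-relation or a $z$-relation of index larger than $p$.
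\end{proof}

\section{Inductive setup}\label{sec:setup}

In this section and the next we assume the hypotheses of Theorem \ref{thm:time}. By translation invariance we may assume that $X$ and $Y$ are nonempty. For $u\in X$ and $v\in Y$, put
\[
P_u=\iv{A_u-C_u+1}{A_u},\quad Q_v=\iv{A_v}{A_v+B_v-1},\qquad P=\bigcup_{u\in X}P_u,\quad Q=\bigcup_{v\in Y}Q_v.
\]
Then
\begin{equation}\label{eq:pattern}
x\le y\quad\text{or}\quad x>y+k,\qquad\text{for all }x\in P,\ y\in Q.
\end{equation}
Indeed, for $x\in P_u$ and $y\in Q_v$, either of (C1) and (C2) gives the first alternative, and (S) gives the second.

\medskip\noindent\textbf{A Markov chain.}
For $\sigma\in\{0,k\}$, run right-movers from $P$ and left-movers from $Q+\sigma$. List their positions as $x_1>\cdots>x_{|P|}$ and $y_1<\cdots<y_{|Q|}$. By (F1), the system of right-movers started from $P_u$ always occupies a subset of the $x_i$. The \emph{label} $\ell_i$ is the set of $u\in X$ whose system occupies $x_i$, and we say that the $i$-th right-mover \emph{carries} these $u$. Define labels $\ell_j'\subset Y$ in the same way, from the systems started from $Q_v+\sigma$.

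When a mover steps, it keeps its label. When the $(i+1)$-th right-mover is blocked at a ring of its clock, the labels change by
\begin{equation}\label{eq:M}
M_i:\ (\ell_i,\ell_{i+1})\longmapsto(\ell_i\cup\ell_{i+1},\ \ell_i\cap\ell_{i+1}).
\end{equation}
The same rule defines $M_j'$ for left-movers. So $\omega=(\sigma,x,\ell,y,\ell')$ is a Markov chain. Let $\omega_0,\omega_k$ be its two initial states, and let $\Omega$ be the set of states reachable from them by finitely many rings. Write $\omega^e$ for the result of a ring of clock $e$. The generator acts on signed measures by
\[
\delta_\omega L=\sum_{e\in\Z}(\delta_{\omega^e}-\delta_\omega).
\]
At most $|P|+|Q|$ terms are nonzero, so $L$ is bounded on $\ell^1(\Omega)$.

For $q\in X$, let $I_q\subset\Omega$ be the set of states in which all $C_q$ carriers of $q$ have positions at least $A_q+B_q+1-C_q$. For $q\in Y$, let $I_q$ be the set in which all $B_q$ carriers of $q$ have positions at most $A_q+\sigma+B_q-1-C_q$. The two sides of \eqref{eq:time} are the probabilities that the chain is in $I_q$ at time $t_q$ for every $q$, starting from $\omega_0$ and from $\omega_k$ respectively.

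\medskip\noindent\textbf{Weights.}
At \emph{stage} $q\in\iv1{g+1}$ we keep only what is needed for the indices in $X_q=X\cap\iv qg$ and $Y_q=Y\cap\iv qg$. Let
\[
n(u)=|\{x\in P:x\ge\min P_u\}|,\qquad m(v)=|\{y\in Q:y\le\max Q_v\}|.
\]
By \eqref{eq:M}, in every state $u\in\ell_i$ implies $i\le n(u)$, and $v\in\ell_j'$ implies $j\le m(v)$. Put $n_q=\max_{u\in X_q}n(u)$ and $m_q=\max_{v\in Y_q}m(v)$, with $\max\emptyset=0$. In particular $n_1=|P|$ and $m_1=|Q|$.

Let $V_q$ be the real vector space whose basis is the set of all tuples $(\ell_1,\ldots,\ell_{n_q};\ell_1',\ldots,\ell'_{m_q})$ with
\begin{equation}\label{eq:labels}
\ell_i\subset\{u\in X_q:n(u)\ge i\},\qquad \ell_j'\subset\{v\in Y_q:m(v)\ge j\}.
\end{equation}
The maps $M_i$ and $M_j'$ send this basis into itself, and we extend them linearly. They satisfy \eqref{eq:hecke}. Indeed, for each $u$ the map $M_i$ sorts the two bits $\don[u\in\ell_i]$, $\don[u\in\ell_{i+1}]$, and both sides of the braid relation sort three bits. Section \ref{ssec:straight}, applied to $n_q,m_q,V_q$, gives spaces that we denote by $\cM^q$ and $\cJ^q_p$.

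For $\omega\in\Omega$, let $[\omega]_q$ be the basis vector with entries $\ell_i\cap X_q$ for $i\le n_q$ and $\ell_j'\cap Y_q$ for $j\le m_q$. Say that a pair $(i,j)$ is \emph{crossed} if $x_i>y_j$. With $\phi$ as in \eqref{eq:phi}, define
\begin{equation}\label{eq:W}
W_q(\omega)=\prod_{i\le n_q}z_i^{x_i+i}\prod_{j\le m_q}w_j^{\sigma-y_j+j}\prod_{\substack{i\le n_q,\ j\le m_q\\ x_i>y_j}}\phi(z_i,w_j)\ [\omega]_q\ \in\cM^q.
\end{equation}
Extend $W_q$ linearly to finitely supported signed measures on $\Omega$. The space of \emph{null measures} at stage $q$ is
\[
\cN_q=\{\nu\text{ finitely supported}:\ W_q(\nu)\in\cJ_1^q\}.
\]

\medskip\noindent\textbf{Mirror symmetry.}
Replace each position $e$ by $\sigma-e$, replace $(A_q,B_q,C_q)$ by $(-A_q,C_q,B_q)$, and exchange $X$ with $Y$ and $z$ with $w$. This exchanges (C1) with (C2), preserves (S), and exchanges right-movers with left-movers in all the definitions above. So a statement proved for one kind of mover also holds for the other.

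\begin{lemma}\label{lem:drop}
For $1\le q\le g$, let $\Phi:\cM^q\to\cM^{q+1}$ be the following linear map. It sets $z_i=1$ for $i>n_{q+1}$ and $w_j=1$ for $j>m_{q+1}$, discards the labels with these indices, and deletes $q$ from the other labels. Then $\Phi W_q=W_{q+1}$ and $\Phi\cJ_1^q\subset\cJ_1^{q+1}$. In particular $\cN_q\subset\cN_{q+1}$.
\end{lemma}
\begin{proof}
The first claim holds because $\phi(1,w)=\phi(z,1)=1$. If $i<n_{q+1}$, then $\Phi M_i=M_i\Phi$, so a $z$-relation of index $i$ is sent to another one. If $i\ge n_{q+1}$, then $\ell_{i+1}\cap X_{q+1}=\emptyset$ for every basis vector, by \eqref{eq:labels}. Hence $\Phi M_i=\Phi$. Since $z_{i+1}$ is set to $1$, a $z$-relation of index $i$ is then sent to zero. The $w$-relations are handled in the same way.
\end{proof}

Theorem \ref{thm:time} follows from this lemma and the next two propositions.

\begin{prop}\label{prop:gen}
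If $1\le q\le g$ and $\nu\in\cN_q$, then $\nu L\in\cN_q$.
\end{prop}

\begin{prop}\label{prop:restrict}
If $1\le q\le g$ and $\nu\in\cN_q$, then $\don[I_q]\nu\in\cN_q$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Let $\nu_0=\delta_{\omega_0}-\delta_{\omega_k}$. The states $\omega_0$ and $\omega_k$ have the same labels and the same exponents in \eqref{eq:W}. By \eqref{eq:pattern} they also have the same crossed pairs. Hence $W_1(\nu_0)=0$, and $\nu_0\in\cN_1$.

Let $D_q$ denote restriction to $I_q$. The difference of the two sides of \eqref{eq:time} is the total mass of
\[
\nu_0\,e^{t_1L}D_1\,e^{(t_2-t_1)L}D_2\cdots e^{(t_g-t_{g-1})L}D_g.
\]
As $L$ is bounded, this is an absolutely convergent series of multiples of the measures
\[
\nu_0L^{r_1}D_1L^{r_2}D_2\cdots L^{r_g}D_g,\qquad r_1,\ldots,r_g\ge0.
\]
Apply Proposition \ref{prop:gen}, Proposition \ref{prop:restrict} and Lemma \ref{lem:drop} for $q=1,\ldots,g$ in turn. They show that each of these measures lies in $\cN_{g+1}$. At stage $g+1$ we have $\cM^{g+1}=\R$, $\cJ^{g+1}_1=0$ and $W_{g+1}\equiv1$. So each of these measures has total mass zero.
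\end{proof}

The rest of this section proves Proposition \ref{prop:gen}. We first exclude one local configuration.

\begin{lemma}\label{lem:double}
In no state of $\Omega$ are a right-mover and a left-mover at the same position both blocked.
\end{lemma}
\begin{proof}
View each left-mover $y$ as a hole at site $y+1$. Clock $e$ then moves right-movers from site $e$ to $e+1$, and these holes from $e+1$ to $e$. Call a site \emph{double} if it holds both a right-mover and such a hole, \emph{empty} if it holds neither, and \emph{single} otherwise. In the excluded configuration at position $e$, both $e$ and $e+1$ are double. So it suffices to show that there is always an empty site between any two double sites.

By \eqref{eq:pattern}, no $x\in P$ and $y\in Q$ satisfy $x=y+1$ or $x=y+k$. The first fact says that $\omega_0$ has no double site. The second says that in $\omega_k$, the site just to the right of a right-mover holds no hole. So, moving right from a double site of $\omega_k$, we meet only single sites with right-movers until we reach an empty site. The claim thus holds initially.

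Now read the double and empty sites from left to right as a word. A ring of clock $e$ preserves the number of objects on the sites $e,e+1$. If this number is $0$, $1$, $3$ or $4$, the word does not change. If it is $2$, both sites are single after the ring, so the word is unchanged or loses a double letter and an adjacent empty letter. The other neighbor of the deleted double letter is empty. Hence two double letters never become adjacent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
Let $H_q=\sum_{i\le n_q}(z_i-1)+\sum_{j\le m_q}(w_j-1)$. By (J1), it suffices to show that for all $\omega\in\Omega$,
\begin{equation}\label{eq:eigen}
W_q(\delta_\omega L)-H_qW_q(\omega)\in\cJ_1^q.
\end{equation}
The map in Lemma \ref{lem:drop} satisfies $\Phi(H_qf)=H_{q+1}\Phi f$, so we only need the case $q=1$. Write $W=W_1$, and write $\equiv$ for equality modulo $\cJ^1_1$. We consider each position $e$ that holds a mover.

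\medskip\noindent\textbf{Case 1: one mover at $e$.}
By mirror symmetry, assume that $e=x_i$ and that no left-mover is at $e$. The ring does not change the set of crossed pairs. If the mover is not blocked, then $W(\omega^e)=z_iW(\omega)$.

If it is blocked, then $x_{i-1}=e+1$ and $W(\omega^e)=M_{i-1}W(\omega)$. The exponents $x_{i-1}+i-1$ and $x_i+i$ agree, and the two right-movers have crossed the same left-movers. So $W(\omega)$ is symmetric in $z_{i-1},z_i$, and $M_{i-1}W(\omega)\equiv z_iW(\omega)$. In both situations,
\[
W(\omega^e)-W(\omega)\equiv(z_i-1)W(\omega).
\]

\medskip\noindent\textbf{Case 2: $e=x_i=y_j$.}
By Lemma \ref{lem:double}, at least one of the two movers steps. The pair $(i,j)$ becomes crossed, and no other pair changes its status. Put $f=\phi(z_i,w_j)W(\omega)$. If both movers step, then $W(\omega^e)=z_iw_jf$.

If the right-mover is blocked, then $W(\omega^e)=M_{i-1}w_jf$. The exponents of $z_{i-1}$ and $z_i$ in \eqref{eq:W} agree. Moreover, $f$ contains each of $\phi(z_{i-1},w_{j'})$ and $\phi(z_i,w_{j'})$ exactly when $j'\le j$. So $w_jf$ is symmetric in $z_{i-1},z_i$, and $W(\omega^e)\equiv z_iw_jf$. A blocked left-mover is the mirror image. In all situations,
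\[
W(\omega^e)-W(\omega)\equiv\big(z_iw_j\phi(z_i,w_j)-1\big)W(\omega)=\big((z_i-1)+(w_j-1)\big)W(\omega).
\]

Summing over $e$ gives \eqref{eq:eigen}.
\end{proof}

\section{Restriction to passage time events}\label{sec:restrict}

We now prove Proposition \ref{prop:restrict}. By mirror symmetry we may assume that $q\in X$. Throughout this section, write $W=W_q$, $\cJ_p=\cJ_p^q$, $n=n_q$, $m=m_q$, and $c=A_q+B_q$.

\subsection{Forced crossings}

The first lemma says that as the carriers of $q$ reach their targets, they push the relevant left-movers out of the way. Its proof uses the TASEP stopped by a wall, as in \cite{AHR}.

\begin{lemma}\label{lem:cross}
Let $\omega\in\Omega$ and $0\le r<C_q$. Suppose that $r=0$, or that the $r$-th carrier of $q$ from the right has position at least $c+1-r$. Then $y_j<c-r$ for all $j\le m$.
\end{lemma}
\begin{proof}
Fix a sequence of rings leading from an initial state to $\omega$. By (F2), the sites $y_j+1$ for $j\le m$ are the holes of a TASEP $\xi$, all of whose other sites hold particles.

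Each $v\in Y_q$ has $v>q$, so $(q,v)$ satisfies (C1) or (S). Either condition gives $A_v+k+B_v\le c$. By the definition of $m$, all holes of $\xi$ therefore start at sites at most $c$.

Next take $x\in\iv{A_q-r+1}{A_q}$. Since $r<C_q$, both $x$ and $x-1$ belong to $P$. An initial hole at $x$ would give $x-1=y+\sigma$ for some $y\in Q$. If $\sigma=0$ this contradicts \eqref{eq:pattern} for $x$, and if $\sigma=k$ it contradicts \eqref{eq:pattern} for $x-1$.

Thus $\xi$ initially contains $\iv{A_q-r+1}{A_q}\cup\{c+1,c+2,\ldots\}$. In the TASEP started from this smaller set, the particles beyond $c$ never move. The $i$-th of the others from the right jumps at the times $T^{A_q}_{1,i},\ldots,T^{A_q}_{B_q,i}$, by \eqref{eq:rec}, and then stays at $c+1-i$. Our assumption says that all these jumps have happened. By (F1), $\xi$ now has a particle at every site larger than $c-r$. That is, $y_j+1\le c-r$ for $j\le m$.
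\end{proof}

\subsection{Revealing the right-movers one at a time}

\begin{lemma}\label{lem:reveal}
Let $1\le p\le n$ and $a\in\Z$. Let $\nu$ be finitely supported with $W(\nu)\in\cJ_p$. Suppose that every state in its support has $y_j<a$ for all $j\le m$. Then for all $x\ge a$ and $S\subset X_q$,
\[
W\big(\don[x_p=x,\ \ell_p\cap X_q=S]\,\nu\big)\in\cJ_{p+1}.
\]
\end{lemma}
\begin{proof}
Let $x$ be the largest value of $x_p$ on the support of $\nu$. If $\nu=0$ or $x<a$, there is nothing to prove. Otherwise put $\nu^*=\don[x_p=x]\nu$ and $D=x+p$.

The exponents $x_i+i$ weakly decrease in $i$, and $\phi$ contains no positive powers. So $W(\nu)$ has degree at most $D$ in each of $z_p,\ldots,z_n$, and only $\nu^*$ contributes to its coefficient of $z_p^D$. On the support of $\nu^*$, the pair $(p,j)$ is crossed for every $j\le m$. Hence
\[
W(\nu^*)=z_p^D\prod_{j\le m}\phi(z_p,w_j)\ f
\]
for some $f$ that does not involve $z_p$. By \eqref{eq:phi}, the coefficient of $z_p^D$ is $f\prod_jw_j^{-1}$. It lies in $\cJ_{p+1}$ by Lemma \ref{lem:top}. Multiplying it by $z_p^D\prod_jw_j\phi(z_p,w_j)$ and using (J1), we get $W(\nu^*)\in\cJ_{p+1}$.

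The coordinate projection of $V_q$ onto the basis vectors with $\ell_p=S$ commutes with $M_i$ for $i>p$ and with all $M_j'$. So (J2) gives the claim for this $x$ and every $S$. Finally, $W(\nu-\nu^*)\in\cJ_p$, and we conclude by induction on the size of the support.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:restrict}]
For $1\le p\le n+1$ and $0\le r\le C_q$, say that a finitely supported $\nu$ has \emph{type} $(p,r)$ if $W(\nu)\in\cJ_p$ and every state in its support has these two properties:
\begin{itemize}
\item exactly $r$ of the first $p-1$ right-movers carry $q$;
\item if $r\ge1$, the $r$-th carrier of $q$ has position at least $c+1-r$.
\end{itemize}
Every $\nu\in\cN_q$ has type $(1,0)$. We show by downward induction on $p$ that $W(\don[I_q]\nu)\in\cJ_1$ for every nonzero $\nu$ of type $(p,r)$.

If $r=C_q$, the support of $\nu$ lies in $I_q$, and the claim holds because $\cJ_p\subset\cJ_1$. This covers $p=n+1$, since all carriers of $q$ are among the first $n$ right-movers.

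Suppose that $r<C_q$, so $p\le n$. In a state of $I_q$, the last carrier has position at least $c+1-C_q$, so the $(r+1)$-th carrier has position at least $c-r$. On the support of $\nu$, this carrier is not among the first $p-1$ right-movers. Hence $I_q$ forces $x_p\ge c-r$, and
\[
\don[I_q]\nu=\sum_{x\ge c-r}\ \sum_{S\subset X_q}\don[I_q]\nu_{x,S},\qquad \nu_{x,S}=\don[x_p=x,\ \ell_p\cap X_q=S]\,\nu.
\]
By Lemma \ref{lem:cross}, we may apply Lemma \ref{lem:reveal} with $a=c-r$. It gives $W(\nu_{x,S})\in\cJ_{p+1}$. So $\nu_{x,S}$ has type $(p+1,r+1)$ if $q\in S$, and type $(p+1,r)$ otherwise. The induction hypothesis applies to each of the finitely many nonzero terms.
\end{proof}

This completes the proof of Theorem \ref{thm:time}.

\section{General shifts and the converse}\label{sec:general}

\subsection{Two-point laws at small times}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
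If $d'\le B-B'$, then \eqref{eq:sharp} is case (C1) of Theorem \ref{thm:time}. If $d\ge B+C'-1$, both pairs of rectangles are separated, and \eqref{eq:sharp} holds by independence. We now assume that
\[
d'>B-B',\qquad d\le B+C'-2,
\]
and show that \eqref{eq:sharp} fails. Write $T=T^0_{B,C}$ and $S_h=T^h_{B',C'}$ for $h\in\{d,d'\}$. These variables depend on finitely many clocks, and we switch off all the others. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants.

Consider the Young diagrams
\[
\cY_t=\{(b,c)\in\iv1B\times\iv1C:T^0_{b,c}\le t\},\qquad \cY'_t=\{(b,c)\in\iv1{B'}\times\iv1{C'}:T^h_{b,c}\le t\}.
\]
Each is a Markov chain. By \eqref{eq:rec}, clock $e$ adds to $\cY$ the addable cell with $b-c=e$, and adds to $\cY'$ the addable cell with $h+b-c=e$, whenever such cells exist. Let $F_r(\lambda)$ be the probability that $\cY$, started from $\lambda$, fills its rectangle within time $r$. Define $G_r(\lambda')$ in the same way for $\cY'$; it does not depend on $h$.

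The filling time from $\lambda$ has the law of a last-passage time with zero weights on $\lambda$ and i.i.d.\ $\mathrm{Exp}(1)$ weights elsewhere. It lies between the maximum and the sum of the weights. So, as $r\to0$,
\begin{equation}\label{eq:small}
F_r(\lambda)\asymp r^{BC-|\lambda|},\qquad G_r(\lambda')\asymp r^{B'C'-|\lambda'|}.
\end{equation}
For $r>0$, adding a cell strictly increases $F_r$ and $G_r$. Indeed, with positive probability the weight of that cell exceeds $r$ while all other weights sum to less than $r$.

\medskip\noindent\textbf{Case 1: $d<B$.}
Conditionally on $T\le s$, with probability $1-O(s)$ there are exactly $BC$ rings by time $s$. Each of them then exchanges a color at most $0$ with a positive color. So $\zeta_s$ is the identity with the blocks $\iv{1-C}{0}$ and $\iv1B$ interchanged. In $\mu^h_s$, the first $(B-h)_+$ holes have made exactly $C$ jumps each, and the other holes have not moved. By the Markov property and \eqref{eq:small}, as $t\to0$,
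\[
\lim_{s\to0}\PP[S_h\le t\mid T\le s]\asymp t^{N(h)},\qquad N(h)=B'C'-\min\{B',(B-h)_+\}\min\{C,C'\}.
\]
Our assumptions give $(B-d')_+<\min\{B',B-d\}$. Hence $N(d')>N(d)$, and \eqref{eq:sharp} fails.

\medskip\noindent\textbf{Case 2: $d\ge B$.}
For $s\le1/2$, let $\Gamma_h(s)=\PP[T\le s,S_h\le1]-\PP[T\le s]\PP[S_h\le1]$. Write $\nabla_e$ for the increment of a function caused by a ring of clock $e$. Differentiating $r\mapsto\E[F_{s-r}(\cY_r)G_{1-r}(\cY_r')]$, and using the backward equations for $F$ and $G$, we get
\begin{equation}\label{eq:cov}
\Gamma_h(s)=\int_0^s\sum_e\E\big[\nabla_eF_{s-r}(\cY_r)\,\nabla_eG_{1-r}(\cY'_r)\big]\,dr.
\end{equation}
A triple $(e,\lambda,\lambda')$ contributes only if clock $e$ adds a cell to both diagrams. In that case
\[
\nabla_eF_{s-r}(\lambda)\asymp(s-r)^{BC-|\lambda|-1},\qquad \nabla_eG_{1-r}(\lambda')\asymp1,
\]
uniformly in $0\le r<s\le1/2$, by \eqref{eq:small}, strict monotonicity and continuity.

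For such a triple we have $e\le B-1$. The cell $(b,c)$ added to $\lambda'$ then has $c-1\ge h-B+1$, so $\lambda'$ contains $(1,1),\ldots,(1,h-B+1)$. This requires rings of the clocks $h,h-1,\ldots,B$, none of which acts on $\cY$. Therefore $\PP[\cY_r=\lambda,\cY'_r=\lambda']=O(r^{|\lambda|+h-B+1})$, and \eqref{eq:cov} gives
\[
\Gamma_h(s)=O(s^{BC+h-B+1}).
\]

For $h=d$ this order is attained. With probability $\asymp r^d$, the rings up to time $r$ are exactly $d,d-1,\ldots,B$ followed by $0,1,\ldots,B-2$. Then $|\cY_r|=B-1$. Clock $B-1$ now adds $(B,1)$ to $\cY_r$. It also adds $(1,d-B+2)$ to $\cY'_r$, because $d-B+2\le C'$. All terms of \eqref{eq:cov} are nonnegative, so $\Gamma_d(s)$ is at least a positive multiple of
\[
\int_0^sr^d(s-r)^{BC-B}\,dr\asymp s^{BC+d-B+1}.
\]
Thus $\Gamma_{d'}(s)<\Gamma_d(s)$ for small $s$. Since $S_d$ and $S_{d'}$ have the same law, \eqref{eq:sharp} fails.
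\end{proof}

\subsection{From two groups to general shifts}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (i) implies (ii).

\medskip\noindent\textbf{(ii) implies (iii).}
Take $i<j$ with $A_j-A_i\ne A_j'-A_i'$. Both numbers are nonnegative; call the smaller one $d$ and the larger one $d'$. If $d\ge B_i+C_j-1$, both pairs of rectangles are separated. Otherwise, translation invariance and Proposition \ref{prop:sharp} give $d'\le B_i-B_j$.

By \eqref{eq:rec}, replacing each clock $e$ by clock $h-e$ shows that $(T^h_{B_j,C_j},T^0_{B_i,C_i})$ has the law of $(T^0_{C_j,B_j},T^h_{C_i,B_i})$. Applying Proposition \ref{prop:sharp} to these reflected pairs gives $d'\le C_j-C_i$. By \eqref{eq:order}, both pairs of rectangles are ordered.

\medskip\noindent\textbf{(iii) implies (i).}
Write $\cR\preceq\widetilde\cR$ if $\cR\le\widetilde\cR$, or if $E(\widetilde\cR)$ lies entirely to the left of $E(\cR)$. We call these relations \emph{ordered} and \emph{separated}, respectively. In both cases, each endpoint of $E(\widetilde\cR)$ is at most the corresponding endpoint of $E(\cR)$. Consequently,
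\begin{equation}\label{eq:chain}
\text{if one link of a $\preceq$-chain is separated, then so is the relation between its ends.}
\end{equation}
It follows that $\preceq$ is a partial order.

Put $k_i=A_i'-A_i$. We claim that a relation $\cR_i\preceq\cR_j$ implies $\cR'_i\preceq\cR'_j$, and that the two relations are of the same kind. This is clear if $k_i=k_j$, so suppose $k_i\ne k_j$. By (iii), only the direction needs checking. For separated pairs, it is determined by the signs of $A_j-A_i$ and $A_j'-A_i'$, which agree. For ordered pairs, opposite directions would force $(B_i,C_i)=(B_j,C_j)$, and then $A_i=A_j$ and $A_i'=A_j'$. This contradicts $k_i\ne k_j$.

In particular equal rectangles stay equal, so we may assume that the $\cR_i$ are distinct. List the indices in a linear extension of $\preceq$, and cut the list wherever $k_i$ changes. This gives blocks $Z_1,\ldots,Z_h$, with $k_i$ constant on each. By (iii), rectangles in consecutive blocks are comparable. By transitivity, $\cR_i\preceq\cR_j$ whenever $i$ is in an earlier block than $j$.

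For $1\le s<h$, let $\delta_s\neq0$ be the value of $k_i$ on $Z_{s+1}$ minus its value on $Z_s$. \emph{Move $s$} adds $\delta_s$ to the parameter $A$ in every block after $Z_s$. Perform all moves with $\delta_s<0$ first, and then the others. The result is $\{\cR_i'\}_{i=1}^g$, up to a common translation. We check that for $i$ in an earlier block than $j$, the relation between their rectangles persists after every move.
\begin{itemize}
\item Suppose that it is separated. The displacement of $j$ relative to $i$ first decreases from $0$, and then increases to $k_j-k_i$. So it never exceeds $\max\{0,k_j-k_i\}$. The clock interval of $j$ is to the left of that of $i$ at the start and at the end, hence throughout.
\item Suppose that it is ordered. Choose one index from each block in between. By \eqref{eq:chain}, all links of the resulting chain are ordered at the start, hence also at the end. Two consecutive blocks are always in their initial or their final relative position. So each link stays ordered, and transitivity of $\le$ applies.
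\end{itemize}

Now consider move $s$. Take $X=Z_1\cup\cdots\cup Z_s$, let $Y$ be its complement, and let $k=|\delta_s|$. If $\delta_s<0$, exchange the roles of the configurations before and after the move. Each pair $u\in X$, $v\in Y$ satisfies (S), or else satisfies the inequalities on $A,B,C$ in both (C1) and (C2). So Theorem \ref{thm:time} applies to arbitrary times, once the indices are relabeled so that the times are nondecreasing. Each move thus preserves the joint distribution function. The final translation does too, and (i) follows.
\end{proof}

\subsection{Partial asymmetry and further questions}

In \cite[Section 6.1]{Zh} it is also asked whether multi-time shift-invariance extends to the colored ASEP. In that process each edge has a second clock, of rate $\rho>0$, which puts the two colors in increasing order. The direct extension fails already for Example \ref{ex:simple}.

\begin{ex}
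Define passage times of the colored ASEP by \eqref{eq:defT}. Then $(T^0_{2,1},T^0_{1,2})$ and $(T^0_{2,1},T^1_{1,2})$ have different laws.

To see this, condition on $T^0_{2,1}\le s$ and let $s\to0$. With probability tending to one, the only rings near the origin by time $s$ are those of the rate one clocks $0$ and $1$, in this order. The first particle has then made two steps in $\mu^0$ and one step in $\mu^1$, and no other particle has moved. The second particle makes its first jump at rate one whenever the first particle is away from its starting site. To block it, the first particle needs two backward steps in $\mu^0$, but only one in $\mu^1$. Hence, for $\sigma\in\{0,1\}$ and $t\to0$,
\[
\lim_{s\to0}\PP[T^\sigma_{1,2}\le t\mid T^0_{2,1}\le s]=1-e^{-t}-\tfrac12\sigma\rho t^2+O(t^3).
\]
\end{ex}

We leave two problems open. First, Theorem \ref{thm:main} does not classify shifts that strictly reverse the order of some $A_i$ and $A_j$, where reflections give additional identities. Second, when all the times coincide, the single-time identity \cite[Theorem 1.7]{Zh}, which comes from \cite{Gal}, applies to some pairs that satisfy none of (C1), (C2) and (S). It would be interesting to find a common generalization of that identity and Theorem \ref{thm:time}.

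\end{document}
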